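\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\breve{K}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}

\title[Explicit curves with absolutely irreducible Tate modules]{Explicit curves over $p$-adic fields\\ with absolutely irreducible Tate modules}
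\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konstantinou recently determined the genera of the curves over a $p$-adic field whose Jacobians have absolutely irreducible $\ell$-adic Tate modules, for $\ell\ne p$. We give a short proof of this classification. In the wild case, the known construction passes through Weil restriction and the smoothing of stable curves, and treats $p=2$ separately. We replace it by a plane equation with four terms, valid for every $p$ and every permitted genus. The resulting Tate modules have Swan conductor one and are already absolutely irreducible under inertia.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with uniformiser $\pi$ and residue field of cardinality $q$, and let $\ell\ne p$ be prime. In which genera is there a curve $C/K$ for which $V_\ell(\Jac(C))$ is an absolutely irreducible representation of $G_K$? A'Campo \cite{ACampo} found numerical obstructions, and Konstantinou \cite[Thm.~1.1]{Kon} proved that there are no others. This paper gives a simpler proof of Konstantinou's theorem.

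\subsection{The classification of genera}
In the following statement $p$ is arbitrary, $\varphi$ is Euler's function, and $\ord_m(q)$ is the order of $q$ in $(\Z/m\Z)^\times$.

\begin{theorem}[=Lemma~\ref{lem:necessity}, Propositions~\ref{prop:tame} and~\ref{prop:wild}]\label{thm:main}
Let $g\ge1$.
\begin{itemize}
\item[\textup{(i)}] Some curve $C/K$ of genus $g$ has $V_\ell(\Jac(C))$ absolutely irreducible and tamely ramified precisely when $2g=\varphi(m)=\ord_m(q)$ for an integer $m\ge3$ prime to $p$.
\item[\textup{(ii)}] Some curve $C/K$ of genus $g$ has $V_\ell(\Jac(C))$ absolutely irreducible and wildly ramified precisely when $p-1$ divides $2g$.
\end{itemize}
\end{theorem}

The difficulty lies in the existence statement of (ii). For odd $p$, the proof in \cite[\S\S5--6]{Kon} computes the action of inertia for a hyperelliptic curve over an unramified extension of $K$, and shows that the conjugates of this curve give pairwise non-isomorphic representations. The Weil restriction of its Jacobian then has an absolutely irreducible Tate module. To return to a Jacobian, the conjugates are glued into a stable curve, which is then smoothed. This step, credited there to the MathOverflow user NMarkovBlanket, uses the deformation theory of Deligne and Mumford and Kisin's local constancy theorem, and it does not produce an equation. For $p=2$ the starting curve has to be replaced by a twist of an elliptic curve with inertia image $\mathrm{SL}_2(\mathbb F_3)$ \cite[\S8]{Kon}.

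\subsection{Curves of Swan conductor one}\label{ssec:family}
We replace these steps by one equation. Suppose that $2g=r(p-1)$ for an integer $r\ge1$. Write $r=r'Q$, where $Q\ge1$ is a power of $p$ and $p\nmid r'$. Put $n=r$ if $p\nmid r+1$, and $n=-r$ otherwise.

\begin{theorem}[=Proposition~\ref{prop:wild}]\label{thm:explicit}
The equation
\begin{equation}\label{eq:curve}
C_r:\quad y^p-xy=(n+1)x-\pi^{-n/r'}x^{n+1}
\end{equation}
defines a curve of genus $g$ over $K$. For every $\ell\ne p$, the representation $V_\ell(\Jac(C_r))$ has Swan conductor one, and its restriction to inertia is absolutely irreducible.
\end{theorem}

This is more than Theorem~\ref{thm:main} requires, since irreducibility under inertia persists over all unramified extensions of $K$. Moreover, for $p=2$ the equation is quadratic in $y$, so over a $2$-adic field every genus is realised by a hyperelliptic curve.

Galois representations of Swan conductor one are described by Bushnell and Henniart \cite{BH} and constructed by Imai and Tsushima \cite{IT}. When $Q>1$, the tower of fields that we use in \S\ref{ssec:wild} is, up to normalisation, that of \cite[\S2.2]{IT}, where a Weil group is made to act on the curve $u^p-u=w^{Q+1}$ in characteristic $p$. The closest predecessors of \eqref{eq:curve} are the curves $y^p=1+x^Q+x^{Q+1}$ of Chr\'etien and Matignon \cite{CM}, which have genus $Q(p-1)/2$ and Swan conductor one over $\Q_p^{\mathrm{nr}}$. Our change of coordinates is an additive version of theirs, which follows the method of Lehr and Matignon \cite{LM}. What \eqref{eq:curve} adds is that it covers every $K$ and every $r$.

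\subsection{Methods and organisation of the paper}
We do not compute the whole Galois representation, nor the stable reduction. Instead, we find a single character of an open subgroup of inertia in the Tate module, and show that its presence forces an irreducible constituent of dimension at least $2g$. The Riemann--Hurwitz formula shows that there is no room for anything else.

Apart from basic properties of ramification groups and of the cohomology of curves, we use three classical results.
\begin{enumerate}[label=\textup{(Fact~\arabic*)},ref=\arabic*,leftmargin=*,labelindent=\parindent]
\item\label{fact:integral} On the $\ell$-adic Tate module of an abelian variety over $K$, each element of the inertia group $I_K$ has characteristic polynomial in $\Z[T]$ \cite[Exp.~IX, Thm.~4.3]{SGA7}.
\item\label{fact:artin} If $W$ is a $\Qlb$-representation of $I_K$ with open kernel, then its Swan conductor
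\[
\Sw(W)=\int_0^\infty\dim\bigl(W/W^{I_K^t}\bigr)\,dt
\]
is an integer \cite[Ch.~VI, \S2]{Serre}. Here $I_K^t$ is the ramification filtration in the upper numbering.
\item\label{fact:specialisation} For a proper flat scheme over a complete discrete valuation ring, with geometrically reduced and geometrically connected fibres, the specialisation map from the fundamental group of the geometric generic fibre to that of the geometric special fibre is surjective \cite[Exp.~X, \S2]{SGA1}.
\end{enumerate}

\begin{example}
Take $K=\Q_3$, $\pi=3$ and $g=2$, so that \eqref{eq:curve} reads $y^3-xy=-x-3/x$. Choose $\varpi,\rho,\gamma$ with $\varpi^4=3$, $\rho^2=-\varpi/2$ and $\gamma^3-\gamma=\rho^{-2}$. In the coordinates given by $x=\varpi^2(1-\rho w)$ and $y=\varpi(\gamma-u)$, the equation reduces to the elliptic curve $u^3-u=w^2$. Conjugating $\gamma$ translates $u$, so the Tate module contains a non-trivial character of the cubic extension generated by $\gamma$ over $\Q_3^{\mathrm{nr}}(\rho)$. This extension has ramification break $2$, and $\Q_3^{\mathrm{nr}}(\rho)/\Q_3^{\mathrm{nr}}$ is tame of degree $8$. Some irreducible constituent $W$ under inertia therefore has $\Sw(W)=\frac28\dim W$. By Fact~\ref{fact:artin} its dimension is divisible by $4$, so it is the whole Tate module.
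\end{example}

Deducing irreducibility from Fact~\ref{fact:artin} is a standard device; see \cite[Ch.~1]{Katz}. It also appears in \cite[Lem.~7.4]{Kon}, where it is applied to one of the curves of \cite{CM}.

In \S\ref{sec:local} we prove the necessity of the conditions in Theorem~\ref{thm:main} and two lemmas on ramification. In \S\ref{sec:reduction} we show how a reduced equation gives characters in the Tate module, and in \S\ref{sec:realisations} we treat the tame and the wild curves. No result of \cite{Kon} or \cite{ACampo} is assumed. The theorems of \cite{Kon} on hyperelliptic curves for odd $p$, on potentially good reduction and on isogenies are not considered here.

\subsection{Notation}

\subsubsection*{Local fields}
Let $\Kb$ be the completed maximal unramified extension of $K$, and let $\Omega$ be an algebraic closure of $\Kb$. It has a valuation $v$ with $v(\pi)=1$, maximal ideal $\m$ and residue field $\kb$. For a finite extension $E/\Kb$ we put $G_E=\Gal(\Omega/E)$, and we write $\mathcal O_E$, $\m_E$ and $v_E$ for its valuation ring, maximal ideal and normalised valuation. All such extensions are totally ramified. We identify $I_K$ with $G_{\Kb}$, and denote wild inertia by $P_K$. The group $G_K/P_K$ is topologically generated by a generator $\tau$ of $I_K/P_K$ and a Frobenius lift $\Phi$, with $\Phi\tau\Phi^{-1}=\tau^q$.

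\subsubsection*{Curves}
A curve is smooth, projective and geometrically connected, and an affine equation stands for its smooth projective model. We abbreviate $H^1_{\text{\'et}}(-,\Qlb)$ to $H^1(-)$. For a curve $C/K$ we put $V=H^1(C_{\overline K})=H^1(C_\Omega)$, the dual of $V_\ell(\Jac(C))\otimes\Qlb$. Irreducibility, tameness, the Swan conductor and Fact~\ref{fact:integral} are unaffected by duality, so we work with $V$ throughout.

\section{Dimensions of local Galois representations}\label{sec:local}

We first derive the restrictions on the genus. We then give a lower bound for the dimension of a wildly ramified representation, and describe the extensions to which it will be applied.

\subsection{Restrictions on the genus}
The next lemma is due to A'Campo \cite[Props.~3 and~4]{ACampo}, and the proof of (i) is a shortened form of his.

\begin{lemma}\label{lem:necessity}
Let $C/K$ be a curve of genus $g\ge1$ for which $V$ is irreducible.
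\begin{itemize}
\item[\textup{(i)}] If $V$ is tamely ramified, then $2g=\varphi(m)=\ord_m(q)$ for some $m\ge3$ prime to $p$.
\item[\textup{(ii)}] If $V$ is wildly ramified, then $p-1$ divides $2g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $\tau$ and $\tau^q$ are conjugate, the $q$th power map permutes the eigenvalues of $\tau$. So an eigenvalue $\zeta$ is a root of unity, of order $m$ prime to $p$. Put $a=\ord_m(q)$. The operator $\Phi^{-i}$ sends the $\zeta$-eigenspace to the $\zeta^{q^i}$-eigenspace, so $\Phi^{-a}$ has an eigenvector $\xi$ in the former. The span of $\xi,\Phi^{-1}\xi,\dots,\Phi^{1-a}\xi$ is stable under $\tau$ and $\Phi$, and hence $2g\le a\le\varphi(m)$. By Fact~\ref{fact:integral}, all primitive $m$th roots of unity are eigenvalues of $\tau$, so $\varphi(m)\le2g$. Thus equality holds throughout, and $\varphi(m)\ge2$ gives $m\ge3$.

(ii) Since $\ell\ne p$, the image $P$ of $P_K$ is a finite $p$-group. The subspace $V^P$ is $G_K$-stable and proper, so it is zero, and therefore $\sum_{\sigma\in P}\tr(\sigma)=0$. The traces are integers by Fact~\ref{fact:integral}. Generators of the same cyclic subgroup have Galois-conjugate, hence equal, traces. The number of generators of a non-trivial cyclic $p$-group is divisible by $p-1$, so the sum is congruent to $\tr(1)=2g$ modulo $p-1$.
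\end{proof}

\subsection{Ramification breaks}

\begin{lemma}\label{lem:break}
Let $N\ge1$ be an integer and let $U$ be a $\Qlb$-representation of $I_K$. Let $D\subseteq U$ be a line fixed pointwise by an open subgroup of $I_K$. Suppose that $I_K^{1/N}$ acts on $D$ by a non-trivial character, and that $I_K^t$ acts trivially on $D$ for $t>1/N$. Then $U$ has an irreducible subrepresentation $W$ with $\dim W=N\Sw(W)\ge N$.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible subrepresentation of $\sum_{\sigma\in I_K}\sigma D$. An open normal subgroup that fixes $D$ fixes every $\sigma D$, so $W$ has open kernel. The groups $I_K^t$ are normal, so every $\sigma D$ satisfies the same hypotheses as $D$. Hence $W^{I_K^t}$ is $0$ for $t\le1/N$ and is $W$ for $t>1/N$. This gives $\Sw(W)=\dim W/N$, which is an integer by Fact~\ref{fact:artin}.
\end{proof}

Let $L/M$ be a Galois extension of finite extensions of $\Kb$. We say that it has the \emph{single break} $b$ if $\Gal(L/M)^t$ is the whole group for $t\le b$ and is trivial for $t>b$. This is equivalent to the same condition in the lower numbering, and it holds with $b=0$ if $L/M$ is tame. For such an extension, Herbrand's theorem \cite[Ch.~IV, \S3]{Serre} gives
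\begin{equation}\label{eq:herbrand}
G_M^t=G_L^{\,b+[L:M](t-b)}\qquad\text{for }t>b.
\end{equation}
The following lemma on Artin--Schreier equations in characteristic zero is classical; compare \cite{MW}.

\begin{lemma}\label{lem:AS}
Let $M/\Kb$ be finite and let $d>1$ be a power of $p$. Let $c\in M$ satisfy $pc\in\m$ and $v_M(c)=-b$, where $b>0$ is prime to $p$. Let $\theta$ be a root of $T^d\pm T-c$, and put $L=M(\theta)$. Then $L/M$ is Galois of degree $d$ with the single break $b$. Moreover, $v_L(\theta)=-b$, and $\sigma\theta-\theta$ is a unit for every $\sigma\ne1$ in $\Gal(L/M)$.
\end{lemma}

\begin{proof}
We have $d\,v(\theta)=v(c)$, so $[L:M]=d$ and $v_L(\theta)=-b$. Since $pc\in\m$, the polynomial $(\theta+T)^d\pm(\theta+T)-c$ is congruent to $T^d\pm T$ modulo $\m$. By Hensel's lemma it has $d$ roots in $\mathcal O_L$, with distinct reductions. So $L/M$ is Galois, and $\sigma\theta-\theta$ is a unit for $\sigma\ne1$.

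Every unit of $\mathcal O_L$ is a $b$th power, so $\theta=\lambda^{-b}$ for some uniformiser $\lambda$ of $L$. An element $\sigma\ne1$ has $p$-power order, so $\sigma\lambda/\lambda\equiv1\pmod\m$. As $p\nmid b$, we obtain $v_L(\sigma\lambda/\lambda-1)=v_L(\sigma\theta/\theta-1)=b$, which is the assertion about the break.
\end{proof}

\section{Reduced equations and the action of inertia}\label{sec:reduction}

We need only one component of the reduction of a curve, and for this the semistable reduction theorem is not required.

Let $E/\Kb$ be finite, and let $F/E$ be a finite Galois extension with group $\Gamma$. Let $C/E$ be a curve and let $w\in E(C)$ be non-constant. Write $\mathcal R$ for the localisation of $\mathcal O_F[w]$ at the prime ideal $\m_F[w]$. This is a discrete valuation ring with fraction field $F(w)$ and residue field $\kb(w)$.

Suppose that $F(C)=F(w,u)$, where the minimal polynomial of $u$ over $F(w)$ has coefficients in $\mathcal R$ and irreducible reduction over $\kb(w)$. Then $\mathcal R[u]$ is a discrete valuation ring whose maximal ideal is generated by $\m_F$. It is therefore the integral closure of $\mathcal R$ in $F(C)$, and so it is stable under $\Gamma$. Its residue field is the function field of the curve $Z/\kb$ defined by the reduced equation. In this way $\Gamma$ acts on $Z$ by $\kb$-automorphisms.

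\begin{proposition}\label{prop:reduction}
The representation $H^1(Z)$, on which $G_E$ acts through $\Gamma$, is isomorphic to a $G_E$-subrepresentation of $H^1(C_\Omega)$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the normalisation in $F(C)$ of the projective $w$-line over $\mathcal O_F$. It is proper and flat over $\mathcal O_F$, it has generic fibre $C_F$, and $\Gamma$ acts on it. The special fibre $\mathcal C_0$ has one generic point, at which the local ring of $\mathcal C$ is $\mathcal R[u]$. So $\mathcal C_0$ is irreducible and generically reduced, and it is reduced because $\mathcal C$ is normal. Its normalisation is a map $j:Z\to\mathcal C_0$. Pullback gives $G_E$-equivariant maps
\[
H^1(Z)\longleftarrow H^1(\mathcal C_0)\xleftarrow{\ \sim\ }H^1(\mathcal C)\longrightarrow H^1(C_\Omega),
\]
where the middle one is an isomorphism by proper base change. The map on the right is injective by Fact~\ref{fact:specialisation}. The map on the left is surjective, because the injection $\Qlb\to j_*\Qlb$ has cokernel supported at finitely many points. Since $\Gamma$ is finite, this surjection has an equivariant section.
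\end{proof}

In both applications we combine this with the identity $H^1(Z)^H=H^1(Z/H)$ for subgroups $H\subseteq\Gamma$.

\section{Realisations by explicit curves}\label{sec:realisations}

We begin by deducing the classification from the two constructions that follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Lemma~\ref{lem:necessity}. If $m$ is as in (i), then $(\Z/m\Z)^\times$ is cyclic, so $m$ is $4$, an odd prime power, or twice an odd prime power. In the last case we may halve $m$ without changing $\varphi(m)$ or $\ord_m(q)$. Proposition~\ref{prop:tame} then provides the curve. If $p-1$ divides $2g$, the curve is provided by Proposition~\ref{prop:wild}.
\end{proof}

\subsection{Tame realisations by cyclic covers}
The curves below are twists of those in \cite[\S6.1]{Kon}, and the use of a rational quotient of the reduction comes from there. The present coordinates work for all $p$ at once.

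\begin{proposition}\label{prop:tame}
Let $m\ge3$ be a power of a prime $\nu\ne p$, and put $d=m/\nu$. The curve $C:y^m=\pi x(1-x)^d$ has genus $\varphi(m)/2$, and $V$ is tamely ramified. If $\ord_m(q)=\varphi(m)$, then $V$ is irreducible.
\end{proposition}

\begin{proof}
Apply \S\ref{sec:reduction} with $E=\Kb$, $F=\Kb(\pi^{1/m})$, $w=x$ and $u=y/\pi^{1/m}$. The reduction is $Z:u^m=x(1-x)^d$, and $\Gamma\cong\mu_m$ acts faithfully by scaling $u$. Since $m\ge3$, the integer $d+1$ is prime to $m$. Thus $C_\Omega$ and $Z$ are both tame covers of the $x$-line of degree $m$, with one point above $0$, one above $\infty$, and $d$ points above $1$, and they are unramified elsewhere. By Riemann--Hurwitz both have genus $(m-d)/2=\varphi(m)/2$. Proposition~\ref{prop:reduction} now gives $V|_{I_K}\cong H^1(Z)$, so $V$ is tamely ramified.

Let $H\subseteq\Gamma$ have order $\nu$. The function field $\kb(x,u^\nu)$ of $Z/H$ is generated by $u^\nu/(1-x)$, whose $d$th power is $x$. Hence $V^H=0$, and every eigenvalue of $\tau$ on $V$ has order exactly $m$. On a non-zero $G_K$-subrepresentation, the set of eigenvalues of $\tau$ is stable under $q$th powers, so it has at least $\ord_m(q)$ elements. If $\ord_m(q)=\varphi(m)=\dim V$, that subrepresentation is $V$.
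\end{proof}

\subsection{Wild realisations of Swan conductor one}\label{ssec:wild}
Let $r=r'Q$ and $n=\pm r$ be as in \S\ref{ssec:family}, and put $N=2g=r(p-1)$. If $Q>1$, then $n=r$. If $Q=1$, then $p$ is odd, because $r$ is even when $p=2$. If $n=-r$, then $r\ge2$ and $n+1\equiv2\pmod p$. Thus in all cases $n+1$ and $Q+1$ are prime to $p$.

\begin{lemma}\label{lem:genus}
Equation \eqref{eq:curve} is geometrically irreducible, and $C_r$ has genus at most $N/2$.
\end{lemma}

\begin{proof}
Write the equation as $y^p-xy-xh=0$, where $h=n+1-\pi^{-n/r'}x^n$. Consider its Newton polygon in $y$, at $x=\infty$ if $n>0$ and at $x=0$ if $n<0$. This is a single segment of slope $|n+1|/p$, so the polynomial is irreducible over $\Omega(x)$.

Its discriminant is $\pm x^{p-1}\bigl(p^ph^{p-1}-(1-p)^{p-1}x\bigr)$. The exponents of $x$ in the bracket lie in $[0,N]$ or in $[-N,1]$, so the discriminant has at most $N+1$ zeros in $\Omega^\times$, counted with multiplicity. Each of $0$ and $\infty$ contributes at most $p-1$ to the ramification of $x:C_r\to\mathbb P^1$. Hence
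\[
2g(C_r)-2\le-2p+(N+1)+2(p-1)=N-1,
\]
and the bound follows because $N$ is even.
\end{proof}

Choose $\varpi,\rho,\alpha,\gamma\in\Omega$ with
\[
\varpi^{r'(p-1)}=\pi,\qquad
\frac nQ\,\rho^{Q+1}=\varpi,\qquad
\rho^{-1}=\begin{cases}\alpha&\text{if }Q=1,\\ \alpha^{Q^2}+\alpha&\text{if }Q>1,\end{cases}
\qquad
\gamma^p-\gamma=\alpha^{Q+1}.
\]
Put $M=\Kb(\rho)$, $E=M(\alpha)$ and $F=E(\gamma)$. As $n/Q=\pm r'$ is a unit, $M/\Kb$ is a tame Galois extension with uniformiser $\rho$ and degree
\[
e=(Q+1)r'(p-1)=N(Q+1)/Q.
\]
With $\delta=1/(eQ^2)$, we have
\begin{equation}\label{eq:valuations}
v(\alpha)=-\delta,\qquad v(\rho)=Q^2\delta,\qquad v(\varpi)=Q^2(Q+1)\delta,\qquad
v(\gamma^{pQ})=v(\alpha^{Q^2+Q})=-1/N.
\end{equation}
Since $v(p)\ge1>1/N$, we also have
\begin{equation}\label{eq:small}
pc\in\m\qquad\text{whenever }v(c)\ge-1/N.
\end{equation}
This will allow us to expand powers as in characteristic $p$.

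\begin{lemma}\label{lem:tower}
The extension $F/E$ is Galois, with group $\Gamma$ of order $p$, and $\sigma\gamma-\gamma$ is a unit for every $\sigma\ne1$ in $\Gamma$. For $t\ge1/N$ the group $I_K^t$ lies in $G_E$. Its image in $\Gamma$ is all of $\Gamma$ if $t=1/N$, and is trivial if $t>1/N$.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, both $p\rho^{-1}$ and $p\alpha^{Q+1}$ lie in $\m$. If $Q>1$, Lemma~\ref{lem:AS} shows that $E/M$ is Galois of degree $Q^2$ with the single break $1$. If $Q=1$, then $E=M$. In either case $v_E(\alpha)=-1$. So Lemma~\ref{lem:AS} applies to $F/E$. It gives the first assertion and shows that $F/E$ has the single break $Q+1$.

For $t\ge1/N$ we have $et>1$, so \eqref{eq:herbrand} gives
\[
I_K^t=G_M^{\,et}=G_E^{\,1+Q^2(et-1)}.
\]
The last index increases with $t$ and equals $Q+1$ at $t=1/N$.
\end{proof}

The next lemma shows that this extension acts non-trivially on a reduction of $C_r$.

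\begin{lemma}\label{lem:wild-reduction}
There are functions $w\in E(C_r)$ and $u\in F(C_r)$ as in \S\ref{sec:reduction} for which the reduced equation is
\[
Z:\ u^p-u=aw^{Q+1}+b,\qquad a\in\kb^\times,\ b\in\kb.
\]
The group $\Gamma$ acts on $Z$ with quotient the $w$-line.
\end{lemma}

\begin{proof}
Substituting $x=\varpi^{p-1}(1-s)$ and $y=\varpi Y$ in \eqref{eq:curve} and dividing by $\varpi^p$ gives
\begin{equation}\label{eq:scaled}
Y^p-Y=\varpi^{-1}f(s)-sY,\qquad\text{where }f(s)=(n+1)(1-s)-(1-s)^{n+1}.
\end{equation}
Define $w$ and $u$ by
\[
s=\begin{cases}\rho w&\text{if }Q=1,\\ \rho(\alpha+w)&\text{if }Q>1,\end{cases}
\qquad\qquad
Y=\gamma^Q+\sum_{1\le p^i<Q}(\alpha^Qw)^{p^i}-u.
\]
Then $w,Y\in E(C_r)$ and $F(C_r)=F(w,u)$. We regard the two sides of \eqref{eq:scaled} as polynomials in $u$ over $F(w)$, and write $\equiv$ when the difference of two such polynomials has all its coefficients in $\m_F\mathcal R$.

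As a polynomial in $w$ and $u$, the expression $Y$ has constant term $\gamma^Q$, of valuation $-Q(Q+1)\delta/p=-1/(pN)$. Its other coefficients have valuation at least $-Q^2\delta/p$, which is larger. By \eqref{eq:small}, the cross terms in $Y^p$ are therefore $\equiv0$, and so are those in $\gamma^{pQ}=(\gamma+\alpha^{Q+1})^Q$. The sum telescopes, and we obtain
\begin{equation}\label{eq:left}
Y^p-Y\equiv\alpha^{Q^2+Q}+\alpha^{Q^2}w^Q-\alpha^Qw-(u^p-u).
\end{equation}
It remains to expand the right side of \eqref{eq:scaled}.

\smallskip
\emph{The case $Q=1$.} Here $f(s)=n-\frac{n(n+1)}2s^2+s^3B(s)$ with $B\in\Z[s,(1-s)^{-1}]$, and $\varpi=n\rho^2$. As $p$ is odd, $v(\rho\gamma)=(1-2/p)\delta>0$, so $sY\equiv0$. The right side of \eqref{eq:scaled} is thus $\equiv\alpha^2-\frac{n+1}2w^2$. By \eqref{eq:left}, the reduced equation is $u^p-u=\frac{n+1}2w^2$.

\smallskip
\emph{The case $Q>1$.} Here $n=r'Q$, so $f(s)$ is congruent to $(1-s)\bigl(1-(1-s^Q)^{r'}\bigr)$ modulo $p$. Hence $f(s)=r's^Q(1-s)+pA(s)+s^{2Q}B(s)$ with $A,B\in\Z[s]$. Since $\varpi=r'\rho^{Q+1}$, the right side of \eqref{eq:scaled} is
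\[
\rho^{-Q-1}s^Q(1-s)+R(s,Y),\qquad\text{where }R(s,Y)=\varpi^{-1}\bigl(pA(s)+s^{2Q}B(s)\bigr)-sY.
\]
By the definition of $\alpha$ and \eqref{eq:small}, the first summand is
\begin{equation}\label{eq:right}
(\alpha+w)^Q(\alpha^{Q^2}-w)\equiv\alpha^{Q^2+Q}+\alpha^{Q^2}w^Q-\alpha^Qw-w^{Q+1}.
\end{equation}
Every term of $R$ takes an integral value at $(s,Y)=(\rho\alpha,\gamma^Q)$. Indeed, $v(p/\varpi)\ge0$ and $v(\rho\alpha)>0$, while \eqref{eq:valuations} gives
\[
v\bigl((\rho\alpha)^{2Q}/\varpi\bigr)=Q(Q+1)(Q-2)\delta\ge0,\qquad
v(\rho\alpha\gamma^Q)=(Q+1)(Q-1-Q/p)\delta\ge0.
\]
Since $s/(\rho\alpha)\equiv1$ and $Y/\gamma^Q\equiv1$, it follows that $R(s,Y)\equiv R(\rho\alpha,\gamma^Q)$, a constant in $\mathcal O_F$. Comparing \eqref{eq:left} with \eqref{eq:right}, we find the reduced equation $u^p-u=w^{Q+1}+b$ for some $b\in\kb$.

\smallskip
In both cases, the difference of the two sides of \eqref{eq:scaled} is, up to sign, a monic polynomial in $u$ over $\mathcal R$ with reduction $u^p-u-aw^{Q+1}-b$, where $a\ne0$. The reduction is irreducible because $p\nmid Q+1$, so \S\ref{sec:reduction} applies.

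Finally, an element $\sigma\ne1$ of $\Gamma$ fixes $\alpha$, $w$ and $Y$. By \eqref{eq:small},
\[
\sigma u-u=(\sigma\gamma)^Q-\gamma^Q\equiv(\sigma\gamma-\gamma)^Q,
\]
which is a unit by Lemma~\ref{lem:tower}. So $\Gamma$ acts faithfully on the extension $\kb(Z)/\kb(w)$ of degree $p$, and its fixed field is $\kb(w)$.
\end{proof}

\begin{proposition}\label{prop:wild}
The curve $C_r$ has genus $r(p-1)/2$. For every $\ell\ne p$, the representation $V$ is wildly ramified, has Swan conductor one, and is irreducible under $I_K$.
\end{proposition}

\begin{proof}
The Artin--Schreier curve $Z$ of Lemma~\ref{lem:wild-reduction} has genus $Q(p-1)/2>0$, and $Z/\Gamma$ has genus zero. So $H^1(Z)$ contains a non-trivial character of $\Gamma$. By Proposition~\ref{prop:reduction}, there is a line $D\subseteq V$ on which $G_E$ acts through this character. The open subgroup $G_F$ fixes $D$ pointwise, and by Lemma~\ref{lem:tower} the other hypotheses of Lemma~\ref{lem:break} hold as well. Thus $V|_{I_K}$ has an irreducible subrepresentation $W$ with $\dim W=N\Sw(W)\ge N$.

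On the other hand, $\dim V\le N$ by Lemma~\ref{lem:genus}. Hence $V=W$, $\dim V=N$ and $\Sw(V)=1$. In particular, $V$ is wildly ramified.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACampo}
L.~A'Campo, \emph{Every $7$-dimensional abelian variety over $\Q_p$ has a reducible $\ell$-adic Galois representation}, arXiv:2006.06737.

\bibitem{BH}
C.~J.~Bushnell and G.~Henniart, \emph{Langlands parameters for epipelagic representations of $\mathrm{GL}_n$}, arXiv:1302.4304.

\bibitem{CM}
P.~Chr\'etien and M.~Matignon, \emph{Maximal wild monodromy in unequal characteristic}, arXiv:1110.1960.

\bibitem{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math.~224, Springer, 1971.

\bibitem{SGA7}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA~7~I)}, Lecture Notes in Math.~288, Springer, 1972.

\bibitem{IT}
N.~Imai and T.~Tsushima, \emph{Local Galois representations of Swan conductor one}, arXiv:1509.02960.

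\bibitem{Katz}
N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann.\ of Math.\ Stud.~116, Princeton Univ.\ Press, 1988.

\bibitem{Kon}
A.~Konstantinou, \emph{Curves with absolutely irreducible Tate modules over $p$-adic fields}, arXiv:2611.09393.

\bibitem{LM}
C.~Lehr and M.~Matignon, \emph{Wild monodromy and automorphisms of curves}, arXiv:math/0412294.

\bibitem{MW}
R.~E.~MacKenzie and G.~Whaples, \emph{Artin--Schreier equations in characteristic zero}, Amer.\ J.\ Math.~78 (1956), 473--485.

\bibitem{Serre}
J.-P.~Serre, \emph{Local fields}, Grad.\ Texts in Math.~67, Springer, 1979.

\end{thebibliography}

\end{document}
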